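\documentclass[11pt, reqno]{amsart}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmn}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\FA}{\mathfrak{A}}
\newcommand{\FD}{\mathfrak{D}}
\newcommand{\FM}{\mathfrak{M}}
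\newcommand{\FQ}{\mathfrak{Q}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\FW}{\mathfrak{W}}
\newcommand{\Ibar}{\overline{\mathcal{I}}}
\newcommand{\br}{\mathsf{br}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ch}{\mathsf{Ch}}

\begin{document}

\title[Gromov--Witten/Hurwitz wall-crossing via degeneration]
{Gromov--Witten/Hurwitz wall-crossing\\ via degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a smooth projective variety $X$, Nesterov's wall-crossing formula relates the relative Gromov--Witten theory of $X\times C$, where $C$ is a varying curve, to the orbifold Gromov--Witten theory of $[X^{(n)}]$.

We give a short proof of this formula, in all genera and across every wall, without entangled tails. We degenerate the moduli space on one side of a wall into a union of spaces, one for each term of the formula.
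\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $X$ be a smooth projective variety. In \cite{Ne}, Nesterov introduced $\epsilon$-admissible maps
\[P\rightarrow X\times C,\]
where $P$ has degree $n$ over a varying marked nodal curve $C$. The parameter $\epsilon$ bounds the failure of $P\to C$ to be \'etale over any single point. For $\epsilon=0^+$, one obtains the Gromov--Witten theory of $X\times C$ relative to the fibers over the markings. For $\epsilon=1$, one obtains the Gromov--Witten theory of the orbifold symmetric product $[X^{(n)}]$, with extra simple ramifications.

The main theorem of \cite{Ne}, the Gromov--Witten/Hurwitz wall-crossing, says that these theories differ by a change of variables. Its proof rests on Zhou's master space \cite{Zh}. One blows up the stack of curves repeatedly to entangle rational tails, and proves that the master space is proper by classifying semistable limits. One then describes the fixed loci by root stacks and evaluates residues involving the exceptional divisors, see \cite[Sections 2, 5, 6, 7]{Zh}. In this article we replace these steps by one degeneration with explicit local equations.

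\subsection{Wall-crossing}
A degree is a pair $\beta=(\gamma,\mathsf m)\in H_2(X,\BZ)\oplus\BZ$, where $\mathsf m$ is the degree of the branching divisor. Put $\deg(\beta)=L\cdot\gamma+\mathsf m$ for a fixed ample line bundle $L$. The descendent invariants of $\epsilon$-admissible maps form the series
\[F^\epsilon_g(\mathbf t(z))=\sum_{N,\beta}\frac{q^\beta}{N!}\langle \mathbf t(\psi_1),\dots,\mathbf t(\psi_N)\rangle^\epsilon_{g,\beta}.\]
Localisation on the space of relative maps to $X\times\p^1$ defines the $I$-function $I(z)=1+\sum_{\beta\neq0}q^\beta I_\beta(z)$, see Section \ref{secI}. Writing $[\,\cdot\,]_+$ for the part with non-negative powers of $z$, we set
\[I_{+,\beta}(z)=[zI_\beta(z)]_+,\qquad I_+(z)=\sum_{\deg(\beta)\geq2}q^\beta I_{+,\beta}(z).\]

\begin{thmn}[{\cite[Corollary 4.4]{Ne}}]
The identity
\[F_g^{0^+}(\mathbf t(z))=F^1_g(\mathbf t(z)+I_+(-z))\]
holds for $g\geq1$. For $g=0$, it holds up to terms of degree at most one in $\mathbf t$.
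\end{thmn}

We prove the stronger formula across a single wall, \cite[Theorem 4.3]{Ne}, which is Theorem \ref{wall} below. No result of \cite{Ne} or \cite{Zh} is used. We do not revisit the applications to the crepant resolution conjecture given in \cite{Ne}.

The range of summation in $I_+$ needs a comment. The walls between $0^+$ and $1$ are the numbers $1/d_0$ with $d_0\geq2$, so this range is what crossing them produces, both here and in \cite{Ne}. The definition of $I_+$ printed in \cite{Ne} also contains a term of degree one. That term belongs to the wall $\epsilon=1$, which we cross as well; see Corollary \ref{series} and Remark \ref{degreeone}.

\subsection{Degeneration}
At the wall $1/d_0$, points of weight $d_0$ on $C$ are exchanged for rational tails of weight $d_0$. A tail whose entire weight sits at one point has a $\BC^*$ of automorphisms. A curve can have many such tails, while an ordinary master space removes only one $\BC^*$. This is the reason for entanglement.

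We instead give each tail its own new coordinate. If $x_1,\dots,x_l$ are the smoothing parameters of the tails of weight $d_0$, we adjoin $y_1,\dots,y_l$ and $\tau$, subject to
\[x_1y_1=\dots=x_ly_l=\tau.\]
A point of weight $d_0$ is allowed on the $i$-th tail if $y_i\neq0$, and off these tails if $\tau\neq0$. The resulting moduli space is proper over the $\tau$-line.

The fiber $\tau=1$ is the moduli space to the left of the wall. The fiber $\tau=0$ breaks into pieces according to which of $x_i$ and $y_i$ vanishes. Each piece consists of a map from the right of the wall with $k$ independent tails attached, and each tail contributes one insertion $I_{+,\beta}(-\psi)$. The wall-crossing formula is the equality of the integrals over the two fibers.

Properness is checked with Chow forms. They reduce it to a statement about quasimaps to a projective space, where it becomes the properness of a weighted projective space.

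\subsection{Relation to other work}
Formulas of this shape were conjectured for quasimaps by Ciocan-Fontanine and Kim, who proved them for complete intersections \cite{CK}. The general case is due to Zhou \cite{Zh}. Entangled tails also underlie the more recent wall-crossings of \cite{Ne2,Ne3}. Stephens \cite{St} develops another approach for quasimaps to a projective space, through good moduli spaces and $\Theta$-stratifications, and leaves the explicit formula to future work.

Our degeneration is modelled on the scaled curves in Woodward's proof of the adiabatic limit theorem for gauged maps from a fixed curve \cite{Wo}. There too, a change of variables arises from bubbles in a special fiber. Here the curve varies, and only the tails of weight $d_0$ are scaled.

We borrow three further ideas. The space of a single scaled tail, and the way it produces the truncation of $I$, are essentially the case of \cite[Section 6.4]{Zh} in which no entanglement is needed. The use of determinants to turn stable maps into quasimaps or divisors goes back to J.~Li's argument in \cite{LLY} and to \cite{FP}. The description of the contraction of tails as a weighted blow-up appears in genus zero in \cite{MM}.

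\subsection{Notation and conventions}
We work over $\BC$, and cohomology has rational coefficients. We fix $n\geq1$ and write $[X^{(n)}]=[X^n/S_n]$, with coarse space $X^{(n)}$. Twisted curves are balanced. They are denoted by $\CC,\CP$, and their coarse curves by $C,P$. Nodes and markings are called \emph{special} points. The stacks of prestable and of twisted marked curves are $\FM_{g,N}$ and $\FM^\tw_{g,N}$.

In valuative criteria, $R$ is a complete discrete valuation ring with fraction field $K$ and algebraically closed residue field. We pass to finite extensions of $R$ without comment.

\section{Moduli spaces of \texorpdfstring{$\epsilon$}{epsilon}-admissible maps}

\subsection{Branching divisor}
We express admissibility over special points by twisted curves, following \cite{AF}. This is one of the equivalent ways to define the invariants in \cite[Section 2.3]{Ne}; see \cite{AMW} for the comparison of twisted and untwisted virtual classes.

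\begin{defn}
Let $(\CC,\mathbf p)$ be a connected twisted marked curve and $\CP$ a possibly disconnected twisted curve. A representable stable map
\[f=f_X\times f_C\colon\CP\rightarrow X\times\CC\]
is \emph{pre-admissible}, if
\begin{itemize}
\item $f_C$ has degree $n$ and contracts no connected component of $\CP$,\footnote{This is the convention of \cite[Section 1.3]{Ne}. It makes the branching divisor effective, as is assumed throughout \cite{Ne}.}
\item $f_C$ is finite \'etale over a neighbourhood of each special point, and the stabiliser of that point acts faithfully on the fiber.
\end{itemize}
\end{defn}

An \'etale cover of degree $n$ with a map to $X$ is the same as a map to $[X^{(n)}]$. Hence the second condition says that, near the special points, $f$ is a representable map $\CC\to[X^{(n)}]$.

Fantechi and Pandharipande associate to $f_C$ a Cartier divisor $\br(f)$ on $C$, compatibly with base change \cite{FP}. It avoids the special points. By \cite[Lemmas 10, 11]{FP},
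\begin{equation}\label{br}
\mathrm{mult}_p\,\br(f)=\sum_\Gamma\Big(2g(\Gamma)-2+\sum_b(n_b+1)\Big).
\end{equation}
Here $\Gamma$ runs over the connected components of the reduced fiber over $p$, with $g(\Gamma)=0$ if $\Gamma$ is a point. The index $b$ runs over the branches of non-contracted components that meet $\Gamma$, and $n_b$ is the local degree of $b$.

As in \cite{Ne}, fix an ample $L$ on $X$ which has degree greater than one on every curve. Define the \emph{weights} of a point $p\in C$ and of a component $Z\subseteq C$ by
\begin{align*}
w(p)&=\mathrm{mult}_p\,\br(f)+\deg\big(f_X^*L|_{f_C^{-1}(p)}\big),\\
w(Z)&=\deg\big(\br(f)|_Z\big)+\deg\big(f_X^*L|_{f_C^{-1}(Z)}\big).
\end{align*}
Every $\Gamma$ meets at least one branch, so each summand in (\ref{br}) is non-negative. It vanishes only if $\Gamma$ has genus zero and meets a single unramified branch. If such a $\Gamma$ is a curve, then it has positive $L$-degree by stability. Therefore $w(p)\geq0$, with equality exactly when $f_C$ is \'etale over $p$.

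\begin{defn}\label{adm}
Let $\epsilon>0$. A pre-admissible map is \emph{$\epsilon$-admissible}, if
\begin{itemize}
\item[(i)] $w(p)\leq1/\epsilon$ for all points $p\in C$,
\item[(ii)] $\delta_\epsilon(Z):=\deg(\omega_C(\mathbf p)|_Z)+\epsilon\, w(Z)>0$ for all components $Z\subseteq C$.
\end{itemize}
\end{defn}

In \cite[Definition 2.3]{Ne}, condition (ii) is imposed on rational tails, and $\Aut(f)$ is required to be finite. This amounts to the same. Indeed, a component on which $\omega_C(\mathbf p)$ has degree zero gives infinitely many automorphisms exactly when its weight is zero. A tail satisfying (i) and (ii) gives finitely many, since its weight is not concentrated at one point.

Let $\FA_{g,N,\beta}$ be the stack of pre-admissible maps of degree
\[\beta=(f_{X*}[P],\deg\br(f))\]
whose target has genus $g$ and $N$ markings. Let $Adm^\epsilon_{g,N,\beta}$ be the locus of $\epsilon$-admissible maps. It is empty in the unstable range $2g-2+N+\epsilon\deg(\beta)\leq0$. For $(g,N)\neq(0,0)$, it changes only when $1/\epsilon$ crosses an integer. The value $0^+$ means that $\epsilon$ is small with respect to $\beta$.

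\subsection{Chow forms}
Choose $\nu$ such that $L^\nu$ is very ample. Let $V=H^0(X,L^\nu)$, let $U$ be the space of forms of degree $n$ on $V$, and let $\p$ be the projective space of lines in $U$. Sending $n$ points to the product of the corresponding linear forms defines a finite morphism $X^{(n)}\to\p$.

A \emph{quasimap} from $(C,\mathbf p)$ to $\p$ is a line bundle $\CN$ with a section $\phi\in H^0(C,\CN\otimes U)$ that has finitely many zeros, none of them special. The zeros are called \emph{base points}. We define the weights of a quasimap by
\[w(p)=\mathrm{ord}_p(\phi)/\nu,\qquad w(Z)=\deg(\CN|_Z)/\nu.\]
Let $\FQ_{g,N,d}$ be the stack of quasimaps of total weight $d$. The conditions of Definition \ref{adm} cut out an open substack $Q^\epsilon_{g,N,d}$. It is the usual space of $(\epsilon/\nu)$-stable quasimaps, which is a proper Deligne--Mumford stack by \cite[Theorem 7.1.6]{CKM}, see also \cite{To}.

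\begin{lemma}
For $d=\deg(\beta)$, there is a morphism
\[\Ch\colon\FA_{g,N,\beta}\rightarrow\FQ_{g,N,d}\]
which preserves the coarse target curve and all weights. Where $f_C$ is \'etale, $\Ch(f)$ is the composition $C\to X^{(n)}\to\p$.
\end{lemma}

\textit{Proof.} Given a family of pre-admissible maps, put
\[\CN_0=\det Rf_{C*}f_X^*L^\nu\otimes(\det Rf_{C*}\CO_\CP)^{-1}.\]
The complexes are perfect, since at each point of $\CC$ either $f_C$ is finite \'etale or $\CC$ is smooth over the base.

Multiplication by $\lambda\in V$ has a determinant $\mathrm{Nm}(\lambda)$, which is a section of $\CN_0$, on two open subsets of $\CC\times V$. The first is where $f_C$ is finite, and there it is the usual norm. The second is where $f_X^*\lambda$ has finitely many zeros on the source curve. There it is given by the construction $\mathrm{Div}$ of \cite{KM}, and its divisor is the pushforward of $\mathrm{div}(f_X^*\lambda)$. The complement of these two sets lies in the smooth locus and has codimension at least two in every fiber. Hence $\mathrm{Nm}$ extends uniquely to $\CC\times V$. It is homogeneous of degree $n$ in $\lambda$, so it is a section of $\CN_0\otimes U$.

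Taking a general $\lambda$, we see that $\mathrm{Nm}$ has order $\nu\deg(f_X^*L|_{f_C^{-1}(p)})$ at $p$, and that $\CN_0$ has degree $\nu\deg(f_X^*L|_{f_C^{-1}(Z)})$ on $Z$. Let $\CN=\CN_0(\nu\cdot\br(f))$, and let $\phi$ be the image of $\mathrm{Nm}$ in $\CN\otimes U$. This pair has the required weights. Near the special points it is a morphism to $\p$, so it descends to $C$. \qed

\subsection{Properness}
We will use the theorem of Abramovich and Vistoli \cite[Theorem 1.4.1]{AV}. For a proper Deligne--Mumford stack with projective coarse space over a noetherian base of characteristic zero, the twisted stable maps of fixed genus, degree and number of markings form a proper Deligne--Mumford stack over that base.

Applied to $X\times\CC$, it shows that $\FA_{g,N,\beta}\to\FM^\tw_{g,N}$ is algebraic, separated, of finite type and of Deligne--Mumford type. Indeed, $P$ has at most $n$ connected components, and its genus is bounded by the Riemann--Hurwitz formula. The stabilisers of $\CC$ have order at most $n!$, and such twisted curves form a stack of finite type and of Deligne--Mumford type over $\FM_{g,N}$, see \cite{Ol}. It follows that $\Ch$ is quasi-separated, of finite type and of Deligne--Mumford type.

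\begin{prop}\label{chow}
The morphism $\Ch$ is proper. In particular,
\[Adm^\epsilon_{g,N,\beta}=\Ch^{-1}(Q^\epsilon_{g,N,d})\]
is a proper Deligne--Mumford stack.
\end{prop}

\textit{Proof.} Let $(C,\mathbf p,\phi)$ be a quasimap over $R$, and let $f_K$ be a lift of its generic fiber. Let $C^\circ\subseteq C$ be the complement of the base locus, and let $\mathbf b\subset C_K$ be the set of base points of the generic fiber.

\smallskip
\textit{Existence, Step 1.} Remove from $\CP_K$ the components contracted by $f_C$, and normalise the rest over $\mathbf b$. After adding stack structure over $\mathbf b$, this is a finite \'etale cover with a map to $X$. It defines a twisted stable map to $[X^{(n)}]\times C_K$ with markings $\mathbf p\cup\mathbf b$. By \cite{AV}, this extends to a twisted stable map to $[X^{(n)}]\times C$ over $R$. Let $C^\sharp$ be its coarse source.

The map $C^\sharp\to\p\times C$ is stable, as $X^{(n)}\to\p$ is finite. Over $C^\circ$ it factors through the graph of $\phi$, and no marking from $\mathbf b$ lies over $C^\circ$. The map $C^\sharp\to C$ is a morphism between prestable models of the same curve, so its positive-dimensional fibers are trees of rational curves. Such a tree over a point of $C^\circ$ would be contracted in $\p\times C$, and would have at most two attaching points and markings in total. This contradicts stability. Hence $C^\sharp\to C$ is an isomorphism over $C^\circ$.

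\smallskip
\textit{Existence, Step 2.} Consider the cover associated to the extended map, and forget the stack structure outside $C^\circ$. The points of the cover above the markings $\mathbf b$ form disjoint sections of its smooth locus. The curve $\CP_K$ is recovered from the generic fiber by identifying some pairs of these points and attaching marked stable maps to $X$ at some others. Extend these stable maps over $R$, and perform the same gluings along the sections. Then compose with $C^\sharp\to C$ and stabilise.

Nothing has changed over $C^\circ$, which contains all special points. The connected components of the source and their degrees over $C$ are constant in the family. We have therefore obtained a pre-admissible extension $f$ of $f_K$. The quasimaps $\Ch(f)$ and $\phi$ agree on $C^\circ\cup C_K$. The complement consists of finitely many regular points of the surface $C$, so they agree everywhere.

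\smallskip
\textit{Uniqueness.} Let $f'$ be another extension lifting $\phi$. The coarse maps of $f$ and $f'$ are stable maps to $X\times C$, so the isomorphism of their generic fibers extends uniquely. It remains to compare the twisted structures, which lie over $C^\circ$. There both covers are \'etale, because the weights of points vanish. We can thus substitute $f'|_{C^\circ}$ for $f|_{C^\circ}$ in the twisted stable map of Step 1. This gives a second limit of the same generic fiber, and the separatedness in \cite{AV} identifies the two. \qed

\subsection{Obstruction theory}\label{secobs}
Let $\pi$ be the projection from the universal source curve, and let $\BL_f$ be the cotangent complex of the universal map. Deformations of a map to a fixed target $X\times\CC$ are governed by
\[\BT=R\pi_*N_f,\qquad N_f=\BL_f^\vee[1].\]
This is the standard perfect obstruction theory of $\FA_{g,N,\beta}$ relative to the smooth stack $\FM^\tw_{g,N}$, see \cite[Appendix C]{AF}. It defines $[Adm^\epsilon_{g,N,\beta}]^\vir$. Note that $N_f=f_X^*T_X$ where $f_C$ is \'etale.

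The same complex defines a virtual pullback after any base change. Virtual pullbacks commute with finite pushforwards and with Gysin maps, and they are functorial for compatible triples of obstruction theories \cite[Theorems 4.1, 4.3, 4.8]{Ma}.

\subsection{Invariants}\label{secinv}
Restriction to the markings gives evaluation morphisms to the rigidified inertia stack of $[X^{(n)}]$, see \cite{AGV},
\[\ev_i\colon\FA_{g,N,\beta}\rightarrow\Ibar=\coprod_{\mu}[X^\mu/G_\mu].\]
Here $\mu$ runs over the partitions of $n$, and $X^\mu$ has one factor $X$ for each part. If $\sigma$ is a permutation of cycle type $\mu$, then $G_\mu$ is the quotient of its centraliser by $\langle\sigma\rangle$. Let $r$ be the order of $\sigma$, viewed as a locally constant function on $\Ibar$.

The group $G_\mu$ is an extension of $\Aut(\mu)$ by a group of order $\prod_j\mu_j/r$ which acts trivially on $X^\mu$. Hence
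\[H^*(\Ibar)=\bigoplus_\mu H^*(X^\mu)^{\Aut(\mu)}.\]
The involution $\iota$ of $\Ibar$ that inverts $\sigma$ acts trivially on this space.

Let $\CL_i$ be the cotangent line of the coarse target at the $i$-th marking, and let $\psi_i=\mathrm c_1(\CL_i)$.

\begin{defn}
For $\gamma_1,\dots,\gamma_N\in H^*(\Ibar)$, we set
\[\langle\psi_1^{m_1}\gamma_1,\dots,\psi_N^{m_N}\gamma_N\rangle^\epsilon_{g,\beta}=\int_{[Adm^\epsilon_{g,N,\beta}]^\vir}\prod_{i=1}^N\psi_i^{m_i}\ev_i^*\gamma_i.\]
\end{defn}

In \cite{Ne}, one orders the points over each marking, inserts arbitrary classes from $H^*(X^\mu)$ and divides by $|\Aut(\mu)|$. This gives the invariants above, with each class replaced by its $\Aut(\mu)$-average.

\section{Degeneration space}

\subsection{Definition of the degeneration space}
Fix a wall $\epsilon_0=1/d_0$, where $d_0\geq1$ is an integer, and values $\epsilon_-<\epsilon_0<\epsilon_+$ close to it. Put $d=\deg(\beta)$ and assume that
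\begin{equation}\label{range}
2g-2+N+d/d_0>0.
\end{equation}

Consider prestable marked curves whose components carry weights in $\frac1\nu\BZ_{\geq0}$ with sum $d$, where weights add when nodes are smoothed. Let $\FS$ be the stack of those with $\delta_{\epsilon_+}(Z)>0$ for all components $Z$. It is of finite type and \'etale over $\FM_{g,N}$, see \cite[Section 2]{Co}.

A rational tail or a point is \emph{critical}, if its weight is $d_0$. On a curve in $\FS$ we have $\delta_{\epsilon_0}(Z)\geq0$ for all $Z$. By (\ref{range}), equality holds exactly for the critical tails, and these are unmarked and pairwise disjoint. Since $\delta_{\epsilon_0}$ is additive, a critical tail can only specialise to a critical tail.

Take a curve with critical tails $T_1,\dots,T_l$, and let $x_1,\dots,x_l$ be the smoothing parameters of their nodes on a smooth chart of $\FS$. By the above, a nearby curve has one critical tail for each $i$ with $x_i=0$, and no others. We define an affine morphism $\FW\to\FS\times\BA^1$ by adjoining coordinates $y_i$ subject to
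\begin{equation}\label{main}
x_iy_i=\tau,\qquad i=1,\dots,l,
\end{equation}
where $\tau$ is the coordinate on $\BA^1$.

Intrinsically, $y_i$ is a section of the pullback of $\CO(-\{x_i=0\})$ whose image in $\CO$ is $\tau$. Where $x_i$ is invertible, $y_i$ is determined by $\tau$, so the local definitions glue. Where $x_i=0$, the standard description of the conormal bundle of a boundary divisor gives
\begin{equation}\label{conormal}
y_i\in T^*_{p}C'\otimes T^*_{p}T_i,
\end{equation}
where $p$ is the node joining $T_i$ to the rest $C'$ of the curve.

We call the points of $\FW$ \emph{scaled curves}. The \emph{scale} at a smooth point $p$ of a scaled curve is $y_i$ if $p\in T_i$, and $\tau$ if $p$ lies on no critical tail.

\begin{defn}\label{defW}
The \emph{degeneration space} $W$ parametrises pre-admissible maps in $\FA_{g,N,\beta}$ together with a structure of scaled curve on the weighted coarse target, such that
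\begin{itemize}
\item[(i)] $w(p)\leq d_0$ for all points $p$,
\item[(ii)] the scale is non-zero at every critical point.
\end{itemize}
The same definition for quasimaps gives a stack $WQ$.
\end{defn}

Both conditions are open. For (i), this is the semicontinuity of $\mathrm{ord}_p(\phi)$. For (ii), the critical points form a closed subset of the universal curve, contained in the smooth locus. The points of scale zero form a closed subset of the smooth locus, given by $y_i=0$ near a point of $T_i$ and by $\tau=0$ elsewhere. The intersection of these two subsets therefore has closed image in the base.

In particular, $WQ$ is of finite type, and
\begin{equation}\label{basechange}
W=\FA_{g,N,\beta}\times_{\FQ_{g,N,d}}WQ.
\end{equation}
If $\tau=1$, then (\ref{main}) forbids critical tails and (ii) is automatic. Hence
\begin{equation}\label{generic}
W|_{\tau=1}=Adm^{\epsilon_-}_{g,N,\beta}.
\end{equation}

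\subsection{Properness}
Put $e=\nu d_0$. Contracting the critical tails defines a morphism
\begin{equation}\label{contraction}
WQ\rightarrow Q^{\epsilon_-}_{g,N,d}\times\BA^1.
\end{equation}
We recall the construction from \cite[Proposition 2.21]{To} and \cite[Section 3.2]{St}. A high power of $\omega_C(\mathbf p)^e\otimes\CN$ defines the contraction $C\to\bar C$. Let $\CT$ be the divisor swept out by the critical tails in the universal curve over $\FS$. Then $\CN(e\CT)$ has degree zero on these tails, so it descends to $\bar C$ together with the image of $\phi$. Each critical tail becomes a critical point, and $\delta_{\epsilon_0}$ does not change on the other components.

\begin{thm}\label{proper}
The stack $W$ is Deligne--Mumford and proper over $\BA^1$.
\end{thm}

\textit{Proof.} By (\ref{basechange}) and Proposition \ref{chow}, it is enough to show that (\ref{contraction}) is proper with finite stabilisers. Let $(\bar C,\bar\phi,\tau)$ be an $R$-point of its target. We will describe all of its lifts over $S=R$ and over $S=K$.

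A lift differs from $\bar C$ only over critical points, and these specialise to critical points of the closed fiber. We may therefore work near one critical point $p$ of the closed fiber. Choose a local coordinate $s$ at $p$ and trivialise the line bundle, so that
\[\bar\phi=\sum_{j\geq0}a_js^j,\qquad a_j\in U\otimes R.\]
On the closed fiber, $a_0,\dots,a_{e-1}$ vanish and $a_e$ does not. Choose a linear form $\theta$ on $U$ such that $\theta(a_e)$ is a unit. By Hensel's lemma, $\partial_s^{e-1}\theta(\bar\phi)$ has a unique zero specialising to $p$. Translate $s$ so that this zero is $s=0$. Then $\theta(a_{e-1})=0$, and $s=0$ is the only possible critical point specialising to $p$.

\smallskip
\textit{Claim.} Near $p$, the lifts over $S$ correspond to tuples $(x,y,b_0,\dots,b_{e-1})$, with $x,y\in S$ and $b_j\in U\otimes S$, such that
\begin{equation}\label{tuple}
a_j=x^{e-j}b_j,\quad \tau=xy,\quad\theta(b_{e-1})=0,\quad(b,y)\text{ is nowhere zero}.
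\end{equation}
Isomorphisms of lifts correspond to the rescalings
\[(x,y,b_j)\mapsto(c^{-1}x,\,cy,\,c^{e-j}b_j),\qquad c\in S^*.\]

The claim implies the theorem. The stabilisers are finite, because $(b,y)\neq0$. Given a tuple over $K$, there is $c\in K^*$, unique up to $R^*$, which makes $(b,y)$ integral and non-zero on the closed fiber. Then $y$ or an entry of some $b_j$ is a unit, and (\ref{tuple}) shows that $x\in R$. This gives both existence and uniqueness in the valuative criterion. It remains to prove the claim.

\smallskip
\textit{From tuples to lifts.} Given a tuple, consider the curve
\[C=\{su_0=xu_1\}\subset\bar C\times\p^1\]
with the line bundle $\CO(e)$ and the section
\begin{equation}\label{form}
\phi=\sum_{j<e}b_ju_1^ju_0^{e-j}+h(s)u_1^e,
\end{equation}
where $h=\sum_{j\geq e}a_js^{j-e}$. The canonical section of $\CO(\CT)=\CO(-1)$ is $s/u_1=x/u_0$. Multiplying $\phi$ by its $e$-th power gives $\bar\phi$, so $\phi$ contracts to $\bar\phi$.

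On a fiber with $x\neq0$, we have $C=\bar C$. A fiber with $x=0$ has a critical tail with coordinate $u=u_1/u_0$ and smoothing parameter $x$, on which
\[\phi=b_0+\dots+b_{e-1}u^{e-1}+a_eu^e.\]
Since $\theta(b_{e-1})=0$, the only possible critical point is $u=0$ in both cases. It is critical exactly when $b=0$, and its scale is non-zero exactly when $y\neq0$. Hence the last condition in (\ref{tuple}) is Definition \ref{defW}(ii).

\smallskip
\textit{From lifts to tuples.} A lift without a tail is given by $(1,\tau,a_0,\dots,a_{e-1})$. For a lift with a tail, choose a section $\sigma$ through the smooth part of the tail, and let $s=s_0$ be its image in $\bar C$. Let $u_1$ be the canonical section of $\CO(\sigma)$. Locally over $\bar C$, choose a section $u_0$ of $\CO(\sigma)$ that is nowhere zero on $\sigma$.

The section $(s-s_0)u_0$ vanishes on $\sigma$. It is therefore $u_1$ times a function on $\bar C$, which we write as $x+(s-s_0)h'$ with $x\in S$. After replacing $u_0$ by $u_0-h'u_1$, we obtain a map
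\[C\rightarrow\{(s-s_0)u_0=xu_1\}\subset\bar C\times\p^1.\]
It is an isomorphism on the fiber over the closed point of $\operatorname{Spec}S$, and hence an isomorphism by flatness. Since $\CN(e\CT)$ comes from $\bar C$, we have $\CN=\CO(e)$. Using the equation of $C$, we can write $\phi$ uniquely in the form (\ref{form}) for some $b_j$ and $h$. Then
\[\bar\phi=\sum_{j<e}x^{e-j}b_j(s-s_0)^j+h(s)(s-s_0)^e.\]

Moving $\sigma$ translates $u$. On the tail, $\partial_u^{e-1}\theta(\phi)$ is linear with non-zero leading coefficient. By Hensel's lemma, there is thus a unique $\sigma$ with $\theta(b_{e-1})=0$. For this choice $s_0$ is a zero of $\partial_s^{e-1}\theta(\bar\phi)$, so $s_0=0$ and (\ref{tuple}) holds. The only remaining freedom is to replace $u$ by $cu$ with $c\in S^*$, which acts as stated. \qed

\subsection{Scaled tails}\label{sectails}
In this subsection, $\beta$ is a class with $\deg(\beta)=d_0$.

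\begin{defn}
The space of \emph{scaled tails} $M_\beta$ parametrises maps $f\in\FA_{0,1,\beta}$ with smooth coarse target $(T,\infty)$, together with a covector $y\in T^*_\infty T$, such that $y\neq0$ if $f$ has a critical point.
\end{defn}

\begin{lemma}
The stack $M_\beta$ is a proper Deligne--Mumford stack.
\end{lemma}

\textit{Proof.} By Proposition \ref{chow}, it is enough to treat the analogous stack of quasimaps. It maps to $\p$ by evaluation at $\infty$. Over a chart $\{\theta\neq0\}$ of $\p$, a quasimap is a polynomial $\sum_{j\leq e}b_ju^j$, which we normalise by $\theta(b_e)=1$ and $\theta(b_{e-1})=0$. This determines $u$ up to scaling, and the condition on $y$ reads $(b_0,\dots,b_{e-1},y)\neq0$. The stack is therefore a bundle of weighted projective stacks over $\p$. \qed

\medskip
The space $M_\beta$ carries the obstruction theory $\BT$ relative to the smooth stack of twisted targets with a covector $y$. It also has an evaluation morphism $\ev\colon M_\beta\to\Ibar$. Let $z$ be the equivariant class of the weight one representation of $\BC^*$, and let $\BC^*$ act on $y$ with weight $-1$. Thus on $[M_\beta/\BC^*]$ we have
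\begin{equation}\label{Lambda}
y\in\Lambda\otimes T^*_\infty T,\qquad\mathrm c_1(\Lambda)=-z,
\end{equation}
where $\Lambda$ is a line bundle pulled back from $B\BC^*$. Since $M_\beta$ is proper and $\ev$ is invariant, the equivariant virtual class defines a polynomial
\[\kappa_\beta(z)=r\cdot\ev_*[M_\beta]^\vir\in H^*(\Ibar)[z].\]

\subsection{The central fiber}
Let $\FW^\tw=\FW\times_{\FM_{g,N}}\FM^\tw_{g,N}$. The morphism $\rho\colon W\to\FW^\tw$ is an open part of a base change of $\FA_{g,N,\beta}\to\FM^\tw_{g,N}$. By Section \ref{secobs}, we can define
\[[W]^\vir=\rho^![\FW^\tw].\]
For $i\in\{0,1\}$, let $i^!$ be the Gysin restriction to the fiber $\tau=i$. Consider the class
\[\alpha=\prod_{i=1}^N\psi_i^{m_i}\ev_i^*\gamma_i\in H^*(W).\]
Inside brackets, $\alpha$ will stand for the corresponding $N$ insertions.

\begin{prop}\label{central}
We have
\[\int_{0^![W]^\vir}\alpha=\sum_{k\geq0}\sum_{\underline\beta}\frac1{k!}\langle\alpha,\kappa_{\beta_1}(-\psi_{N+1}),\dots,\kappa_{\beta_k}(-\psi_{N+k})\rangle^{\epsilon_+}_{g,\beta'},\]
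where $\underline\beta=(\beta',\beta_1,\dots,\beta_k)$ runs over the ordered decompositions of $\beta$ with $\deg(\beta_i)=d_0$ for all $i$.
\end{prop}

\textit{Proof. Step 1: Components.} A twisted node of order $r_i$ has a smoothing parameter $\tilde x_i$ with $x_i=\tilde x_i^{r_i}$, see \cite{Ol}. The local equations of $\FW^\tw$ are therefore $\tilde x_i^{r_i}y_i=\tau$. Up to a smooth factor, this is a fiber product over $\BA^1$ of flat families of plane curves. It is flat over $\BA^1$, and the cycle of its central fiber is
\begin{equation}\label{product}
\prod_{i=1}^l\big(r_i[\tilde x_i=0]+[y_i=0]\big).
\end{equation}

Let $\FD_k$ be the smooth stack of twisted curves over $\FS$ with $k$ distinct ordered critical tails, each equipped with an element $y_i$ as in (\ref{conormal}). Setting $\tau=0$, and $y=0$ on all other critical tails, defines a finite unramified morphism $\mathrm{gl}_k\colon\FD_k\to\FW^\tw$. Locally, it consists of $k!$ copies of each component of (\ref{product}) that has $k$ factors of the form $\tilde x_i=0$. Expanding the product, we get
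\[0^![\FW^\tw]=\sum_{k\geq0}\frac1{k!}\,\mathrm{gl}_{k*}\big(r_1\cdots r_k[\FD_k]\big).\]
Let $D_k=W\times_{\FW^\tw}\FD_k$ and $[D_k]^\vir=\rho^![\FD_k]$. Applying $\rho^!$ gives
\begin{equation}\label{sum}
0^![W]^\vir=\sum_{k\geq0}\frac1{k!}\,\mathrm{gl}_{k*}\big(r_1\cdots r_k[D_k]^\vir\big).
\end{equation}

\smallskip
\textit{Step 2: Cutting off the tails.} Cut an object of $D_k$ at the $k$ chosen nodes. On the part that remains after removing the chosen tails, the scale is zero everywhere. Definition \ref{defW} says that this part has $w(p)<d_0$ for all $p$. Cutting does not change $\delta_{\epsilon_+}$, so this part is precisely an $\epsilon_+$-admissible map with $N+k$ markings. By (\ref{conormal}) and (\ref{Lambda}), the $i$-th tail is precisely an object of $[M_{\beta_i}/\BC^*]$ with $\Lambda=\CL_{N+i}$.

The cut objects are thus parametrised by the fiber bundles
\[Y_{\underline\beta}=Adm^{\epsilon_+}_{g,N+k,\beta'}\times_{(B\BC^*)^k}\prod_{i=1}^k[M_{\beta_i}/\BC^*].\]
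The obstruction theory of $Y_{\underline\beta}$ is the direct sum of those of the factors. Its virtual class is therefore the product of their virtual classes, where the $i$-th equivariant parameter becomes $-\psi_{N+i}$. Push forward to $Adm^{\epsilon_+}_{g,N+k,\beta'}\times\Ibar^k$, using the evaluation morphisms of the tails. The class $r_1\cdots r_k[Y_{\underline\beta}]^\vir$ is then sent to
\begin{equation}\label{push}
\prod_{i=1}^k\kappa_{\beta_i}(-\psi_{N+i})\cap\Big([Adm^{\epsilon_+}_{g,N+k,\beta'}]^\vir\times[\Ibar^k]\Big).
\end{equation}

\smallskip
\textit{Step 3: Gluing.} Near the nodes, our maps are representable maps to $[X^{(n)}]$. By \cite[Section 5.2]{AGV}, gluing two such maps along markings is the same as giving an isomorphism in $\Ibar$ between the evaluation of the first and $\iota$ of the evaluation of the second. Hence
\[D_k=\coprod_{\underline\beta}Y_{\underline\beta}\times_{\Ibar^{2k}}\Ibar^k,\]
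where the fiber product is taken along $\Delta=(\mathrm{id},\iota)^k$.

The stack $\FD_k$ is \'etale over the stack of cut twisted curves with the elements $y_i$, see \cite[Section 5.1]{AGV}. We may therefore take both obstruction theories relative to the latter stack. Near the nodes, $N_f=f_X^*T_X$, and its pushforward to $\CC$ is the pullback of the tangent bundle of $[X^{(n)}]$. The sections of this bundle over a twisted node form the tangent space of $\Ibar$. The normalisation sequence of $\CP$ thus gives the distinguished triangle
\[\BT_{D_k}\rightarrow\BT_{Y_{\underline\beta}}|_{D_k}\rightarrow\bigoplus_{i=1}^k\ev_{N+i}^*T_{\Ibar}\rightarrow.\]
This is the usual compatibility of obstruction theories at a twisted node, see \cite[Section 5.3]{AGV} and \cite[Section 5]{AF}. By the functoriality of virtual pullbacks,
\[[D_k]^\vir=\sum_{\underline\beta}\Delta^![Y_{\underline\beta}]^\vir.\]

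Critical tails carry no markings, so $\alpha|_{D_k}$ is pulled back from $Adm^{\epsilon_+}_{g,N+k,\beta'}$. Since $\iota$ acts trivially on cohomology, applying $\Delta^!$ to (\ref{push}) inserts $\kappa_{\beta_i}(-\psi_{N+i})$ at the marking $N+i$. The proposition now follows from (\ref{sum}). \qed

\section{Wall-crossing}

\subsection{\texorpdfstring{$I$}{I}-functions}\label{secI}
Let $G_\beta$ be the stack of maps in $\FA_{0,1,\beta}$ whose coarse target is identified with $(\p^1,\infty)$. It is the open locus of maps with unexpanded target in the space of stable maps to $X\times\p^1$ relative to $X\times\{\infty\}$. Let $\BC^*$ act on $\p^1$ so that $T_0\p^1$ has weight $z$. Let $F_\beta\subset G_\beta$ be the fixed locus, and let $N^\vir$ be its virtual normal bundle.

\begin{defn}
The coefficients of the $I$-function are
\[I_\beta(z)=r\cdot\ev_*\left(\frac{[F_\beta]^\vir}{e_{\BC^*}(N^\vir)}\right)\in H^*(\Ibar)[z^{\pm1}].\]
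\end{defn}

This agrees with \cite[Definition 4.1]{Ne}. There one uses the space $\vec F_\beta$ with ordered points over $\infty$, pushes forward to $X^\mu$ and multiplies by $\prod_j\mu_j$. The results coincide, because $F_\beta\times_{\Ibar}X^\mu\to\vec F_\beta$ is finite \'etale of degree $\prod_j\mu_j/r$ over the part with ramification profile $\mu$.

\begin{lemma}\label{kappa}
If $\deg(\beta)=d_0$, then $\kappa_\beta(z)=I_{+,\beta}(z)$.
\end{lemma}

\textit{Proof.} We apply to $M_\beta$ the virtual localisation formula of \cite{GP}, see \cite{CKL,AKLPR} for versions that need no global embedding. It expresses $[M_\beta]^\vir$ as the sum of the virtual classes of the fixed loci, each divided by the Euler class of its virtual normal bundle.

The locus $\{y=0\}$ is fixed, and it equals $Adm^{\epsilon_+}_{0,1,\beta}$. By (\ref{Lambda}), its virtual normal bundle is a line bundle with first Chern class $\psi_1-z$.

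On the locus $\{y\neq0\}$, the covector $y$ determines a coordinate on $T\setminus\{\infty\}$ up to translation. Hence $G_\beta$ is a $\mathbb G_a$-torsor over this locus. The projection is equivariant, since $y$ identifies $T_\infty T$ with $\Lambda$, and $T_\infty\p^1$ has weight $-z$. Its relative tangent bundle is spanned by translations, which have weight $z$.

For a fixed family with $y\neq0$, a finite cover of $\BC^*$ acts on the affine line $T\setminus\{\infty\}$ with non-zero weight. Such an action has a unique fixed section. Taking this section as the origin identifies the fixed locus with $F_\beta$. The fixed parts of the obstruction theories agree, and the virtual normal bundle in $M_\beta$ is $N^\vir$ minus a line of weight $z$. We obtain
\[\kappa_\beta(z)=zI_\beta(z)+r\cdot\ev_*\left(\frac{[Adm^{\epsilon_+}_{0,1,\beta}]^\vir}{\psi_1-z}\right).\]
The left-hand side is a polynomial in $z$, while the last term contains only negative powers of $z$. Hence $\kappa_\beta(z)=[zI_\beta(z)]_+$. \qed

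\subsection{Wall-crossing formula}

\begin{thm}\label{wall}
Let $d_0\geq1$, and assume that $2g-2+N+\deg(\beta)/d_0>0$. Then
\begin{multline*}
\langle\psi_1^{m_1}\gamma_1,\dots,\psi_N^{m_N}\gamma_N\rangle^{\epsilon_-}_{g,\beta}-\langle\psi_1^{m_1}\gamma_1,\dots,\psi_N^{m_N}\gamma_N\rangle^{\epsilon_+}_{g,\beta}\\
=\sum_{k\geq1}\sum_{\underline\beta}\frac1{k!}\langle\psi_1^{m_1}\gamma_1,\dots,\psi_N^{m_N}\gamma_N,I_{+,\beta_1}(-\psi_{N+1}),\dots,I_{+,\beta_k}(-\psi_{N+k})\rangle^{\epsilon_+}_{g,\beta'},
\end{multline*}
where the inner sum is over $\beta=\beta'+\beta_1+\dots+\beta_k$ with $\deg(\beta_i)=d_0$ for all $i$.
\end{thm}

\textit{Proof.} By Theorem \ref{proper}, the stack $W$ is proper over $\BA^1$, so
\[\int_{1^![W]^\vir}\alpha=\int_{0^![W]^\vir}\alpha.\]
The fiber of $\FW^\tw$ over $\tau=1$ is \'etale over $\FM^\tw_{g,N}$. By (\ref{generic}), the left-hand side is therefore the $\epsilon_-$-invariant. The right-hand side is computed by Proposition \ref{central} and Lemma \ref{kappa}, and its term with $k=0$ is the $\epsilon_+$-invariant. \qed

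\medskip
Let $1^+$ denote a value of $\epsilon$ slightly greater than $1$. For this value all covers are \'etale, and $F_g^{1^+}$ is the ordinary descendent potential of $[X^{(n)}]$.

\begin{cor}\label{series}
For $g\geq1$, we have
\[F_g^{0^+}(\mathbf t(z))=F_g^1(\mathbf t(z)+I_+(-z))=F_g^{1^+}\Big(\mathbf t(z)+\sum_{\beta\neq0}q^\beta I_{+,\beta}(-z)\Big).\]
For $g=0$, these identities hold up to terms of degree at most one in $\mathbf t$.
\end{cor}

\textit{Proof.} Consider the identity
\[F_g^{\epsilon_-}(\mathbf t(z))=F_g^{\epsilon_+}\Big(\mathbf t(z)+\sum_{\deg(\beta)=d_0}q^\beta I_{+,\beta}(-z)\Big).\]
By multilinearity, its coefficient of $q^\beta$ in degree $N$ in $\mathbf t$ is Theorem \ref{wall}, whenever (\ref{range}) holds. If $g\geq1$ or $N\geq2$, then (\ref{range}) can fail only for $\beta=0$, and in that case both coefficients vanish.

A given coefficient is affected by finitely many walls. Moreover, translating $\mathbf t$ preserves the series of degree at most one in $\mathbf t$. Composing the identities for $d_0\geq2$ therefore gives the first equality, and the wall $d_0=1$ gives the second. \qed

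\begin{rmk}\label{degreeone}
The only class of degree one is $(0,1)$, and $I_{+,(0,1)}$ is the unit class of the sector $\mu=(2,1,\dots,1)$. It cannot be included in the comparison of $F_g^{0^+}$ with $F_g^1$, since $F_g^1$ already counts simple ramifications. For example, let $X$ be a point, $n=2$ and $g\geq1$. The moduli spaces of degree $(0,1)$ are the same for all $\epsilon\leq1$. Including this term would add to one side the invariant $\langle\psi_1^{3g-1}1_{(2)},1_{(2)}\rangle^1_{g,0}$, which is a positive multiple of $\int_{\overline M_{g,2}}\psi_1^{3g-1}\neq0$.
\end{rmk}

\end{document}
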